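\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathptmx}
\usepackage[round]{natbib}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{fact}{Fact}
\newcommand{\lv}{\underline v}
\newcommand{\lw}{\underline w}

\begin{document}
\title{Perfect bidder collusion: many bidders, affiliated values\\ and the set of refined equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Before a second-price auction, one bidder may offer bribes to his opponents and, in the same proposal, request a payment for his own withdrawal. \citet{LLR} showed that with two bidders and independent values, collusion succeeds with probability one in some equilibrium that survives D1. We prove this for any number of asymmetric bidders with independent values, where the request is the reserve price of a knockout auction, and for two bidders with arbitrary affiliated private values. Under negative dependence it can fail. For the original model we also prove a converse: collusion succeeds with probability one in \emph{every} equilibrium that passes two rounds of the intuitive criterion, except in one boundary configuration of the supports, where we give a counterexample. We determine the outcomes of all these equilibria.
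\end{abstract}

\section{Introduction}

A bidding ring has to be proposed by someone. If the proposer is himself a bidder, his terms reveal something about his valuation, and the others may use this information to turn him down and compete. A seller might therefore hope that private information keeps rings from forming, even in an auction as exposed to collusion as the second-price auction.

\citet{ES} (hereafter ES) lend some support to this hope. In their model one of two bidders offers the other a bribe to stay out, and the offer is typically refused with positive probability. \citet{LLR} (hereafter LLR) let the initiator add a request, that is, a price for his own withdrawal. Their main result is that some equilibrium then survives the D1 criterion and is \emph{perfectly collusive}: the proposal is accepted with probability one, and the seller earns nothing.

That result assumes two bidders and independent values, and it concerns one equilibrium among many. We relax each of these restrictions in turn.

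First, we allow any number of bidders. With several opponents, a rule is needed to decide who buys the initiator out. We let the request be the reserve price of a knockout auction among them. With one opponent this is the game of LLR. For arbitrary independent distributions, we show that there is a separating, perfectly collusive equilibrium that survives D1, although every opponent has a veto. If the opponents are identically distributed and satisfy a regularity condition, no other collusion mechanism has a separating equilibrium that is better for any type of the initiator.

Second, in the two-bidder game we replace independence by the assumption that a higher initiator expects a stochastically higher opponent. This covers all affiliated distributions. Single crossing may then fail, so the differential equation used by LLR need not describe an equilibrium. A perfectly collusive equilibrium that survives D1 exists all the same. Some assumption of this kind is needed: under negative dependence there may be no perfectly collusive equilibrium at all.

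Third, in the model of LLR we consider all equilibria, including pooling and mixed ones. Outside one boundary case, two rounds of the intuitive criterion leave exactly a one-parameter family of outcomes. Low types behave as in LLR, and high types pool on a bribe that is always taken. Perfect collusion is thus the only prediction. If the opponent's revenue curve is concave in the price, D1 alone selects the same family. LLR show that their equilibrium is the initiator's best separating equilibrium. It turns out to be his worst refined one.

The existence results rest on one observation. Whatever a type can get by being mistaken for a lower type, he can also get from a proposal that is always accepted and that is no more attractive to the types below him. It follows that, relative to a least-cost schedule of accepted proposals, a deviation attracts somebody only if it attracts a type lower than the one to whom it is attributed. This property implies survival of the refinements.

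After a review of the literature, Section \ref{model} sets up the game and Section \ref{existence} establishes existence. Section \ref{payoff} studies the initiator's payoff, and Section \ref{all} characterizes the refined equilibria with two bidders. Section \ref{discussion} gives two counterexamples, and Section \ref{conclusion} lists what remains open. The appendices contain the proofs.

\subsection*{Related literature}

Rings of many bidders have mostly been studied as mechanisms fixed by an uninformed party (\citealp{GM,MZ,MM}). We borrow the knockout auction from that work. The models with an informed proposer that are closest to ours all have two bidders. \citet{R13} studies bribes before a first-price auction, \citet{R15} studies alternating offers, and \citet{LLRb} study all-pay auctions. \citet{Troyan} allows affiliated signals and interdependent values in the game of ES, which has no request. \citet{Balzer} lets one bidder propose a general mechanism to the other under independent values, and asks whether collusion can be efficient.

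Our payoff schedule is a version of the least-cost outcome of \citet{Riley} and of the Rothschild--Stiglitz--Wilson allocation of \citet{MT}. Signaling through a reserve price is studied by \citet{CRY}. From LLR we take the idea of attributing a deviation to a type whose payoff from it just touches his equilibrium payoff, as well as a way of comparing payoff functions through their slopes. Pooling at the top already appears in ES.

\section{The model}\label{model}

One object is sold by a second-price auction without a reserve price to $n\ge2$ risk-neutral bidders with private values. Bidder 1, the initiator (he), has value $v\in V=[\lv,\bar v]$. Opponent $i=2,\dots,n$ (she) has value $w_i\in[\lw_i,\bar w_i]$. These intervals lie in $[0,M]$, and the values have a positive and continuous joint density on their product. We write $w_{(1)}$ and $w_{(2)}$ for the highest and second-highest values of the opponents. A maximum over an empty set is zero, so $w_{(2)}=0$ if $n=2$. We drop the index $i$ when the opponents are identical or there is only one. We consider two environments.
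\begin{itemize}
\item[(I)] The values are independent, and $w_i$ has distribution $F_i$.
\item[(D)] $n=2$, and the conditional distribution $F(w\mid v)$ is nonincreasing in $v$.
\end{itemize}
With two bidders, affiliation implies (D). When both conditions hold, we treat the environment as (I).

The initiator announces a proposal $(b,r)$, with bribes $b=(b_2,\dots,b_n)\ge0$ and a request $r\ge0$. Each opponent simultaneously takes her bribe, takes the request, or rejects.
\begin{itemize}
\item If anyone rejects, all bidders compete in the auction.
\item If all take their bribes, the bribes are paid and the initiator is the sole bidder.
\item Otherwise no bribe is paid. The initiator sells the right to be the sole bidder by a second-price knockout auction among all opponents, with reserve price $r$. He keeps the right if nobody bids $r$.
\end{itemize}
Agreements are binding, a sole bidder gets the object for free, and competitive bids in both auctions are truthful. For $n=2$, taking the request and then bidding below $r$ amounts to taking a zero bribe. This option is dominated or redundant, and without it the game is that of LLR.

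An \emph{equilibrium} is a weak perfect Bayesian equilibrium in which, on the path, an indifferent opponent does not reject.\footnote{The tie-breaking rule is that of LLR, but we do not impose it off the path.} It is \emph{perfectly collusive} if rejection has probability zero. We write $A(v)=E[(v-w_{(1)})^+\mid v]$ for the initiator's payoff from competition.

Fix an equilibrium with payoff function $\Pi$ for the initiator, and fix a proposal. A \emph{response} is a continuation equilibrium among the opponents for some belief about $v$. It gives each type $s$ a payoff $u(s)$, and type $s$ \emph{gains} if $u(s)>\Pi(s)$.

Type $s$ is \emph{excluded} by D1 (\citealp{CK,CS}) if some type $s'$ gains under every response with $u(s)\ge\Pi(s)$. Next let $J_0=V$, and let $J_{k+1}$ consist of the $s\in J_k$ with $u(s)\ge\Pi(s)$ for some response to some belief on $J_k$. The equilibrium \emph{fails round $k$} of the intuitive criterion (\citealp{CK}; \citealp[Section 11.2]{FT}) if, at some proposal, $J_k\neq\emptyset$ and some type gains under every response to every belief on $J_k$.

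An equilibrium is \emph{robust} if at each proposal the belief is concentrated on types that are not excluded. Should all types be excluded, we still require a belief on $J_1$ if this set is nonempty. A robust equilibrium therefore passes round one. Both tests hold automatically at a proposal whose belief is concentrated on types who find it optimal, so they matter only off the path.

With $n\ge3$, unanimous rejection is always a response, because no opponent is pivotal. We make no use of this coordination failure. Our existence results use only the responses described next, and they remain valid if the refinements are defined with any set of responses that contains these.

\section{A perfectly collusive equilibrium}\label{existence}

Suppose the opponents believe that $v=t$, and put $a=\min\{r,t\}$. An opponent who declines her bribe prefers the knockout if $r<t$ and the auction if $r>t$. Either way she faces a second-price auction with reserve price $a$. For $x\in X=\prod_i[\lw_i,\bar w_i]$, let
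\[
\beta_i(x,a)=E\Big[\big(x_i-\max\{a,\max_{j\ne i}w_j\}\big)^+\ \Big|\ w_j\le x_j\text{ for all }j\ne i\Big],
\]
where conditioning on $w_j\le\lw_j$ means $w_j=\lw_j$. For $n=2$ this is $(x-a)^+$. The function $\beta_i$ is continuous, nondecreasing in $x_i$ and nonincreasing in $a$. We say that $x$ \emph{fits} $(b,a)$ if, for every $i$,
\[
x_i>\lw_i\ \Rightarrow\ \beta_i(x,a)\le b_i,\qquad x_i<\bar w_i\ \Rightarrow\ \beta_i(x,a)\ge b_i .
\]
Equivalently, $x$ is a fixed point of the continuous map
\begin{equation}\label{fix}
x\mapsto\operatorname{proj}_X\big(x+b-\beta(x,a)\big),
\end{equation}
so such an $x$ exists.

In a \emph{cutoff response for belief $t$}, $x$ fits $(b,a)$ and opponent $i$ takes her bribe if $w_i<x_i$. If $w_i>x_i$, she takes the request with probability $\theta$ and rejects otherwise. Here $\theta=1$ if $r<t$, $\theta=0$ if $r>t$, and $\theta\in[0,1]$ if $r=t$. The cutoff type takes a best action. This is a continuation equilibrium. Indeed, the choice between request and rejection is optimal for every $w$. The choice between these and the bribe affects her payoff only if all others take their bribes, and it is optimal conditional on that event.

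Let $\ell$ be the number of opponents with $w_i>x_i$. Let $\kappa(s,w)=s$ if $w_{(1)}\le r$, and $\kappa(s,w)=\max\{r,w_{(2)}\}$ otherwise. Type $s$ earns $u(s)=E[\phi(s,w)\mid v=s]$, where
\begin{equation}\label{phi}
\phi(s,w)=\begin{cases}s-\sum_ib_i&\text{if }\ell=0,\\ \theta^\ell\kappa(s,w)+(1-\theta^\ell)(s-w_{(1)})^+&\text{if }\ell\ge1.\end{cases}
\end{equation}
By dominated convergence, $u(s)$ is jointly continuous in $(s,b,r,x,\theta)$.

A \emph{deal for $v$} is a triple $z=(b,r,x)$ such that $b\in[0,M]^{n-1}$ and $x$ fits $(b,r)$, with $r=v$ in environment (I) and $0\le r\le v$ in environment (D). It defines a cutoff response for belief $v$ with $\theta=1$, in which nobody rejects. We write $u_z$ for its payoff function. The set of pairs $(v,z)$ with $z$ a deal for $v$ is compact.

\begin{lemma}\label{replicate}
Assume (I) or (D). Let $u$ be the payoff function of a cutoff response for belief $t$. If $v\ge t$ and $u(v)\ge0$, there is a deal $z$ for $v$ with $u_z(v)=u(v)$ and $u_z(s)\le u(s)$ for all $s<v$.
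\end{lemma}
\begin{proof}See Appendix \ref{p-replicate}.\end{proof}

Call $\Psi:V\to\mathbb R$ \emph{safe} if every $v$ has a deal $z$ with $u_z(v)=\Psi(v)$ and $u_z(s)\le\Psi(s)$ for all $s<v$. Define
\[
\pi(v)=\sup\{\Psi(v):\Psi\text{ is safe}\}.
\]
Safety only prevents imitation by lower types. The next lemma shows that $\pi$ satisfies all incentive constraints. It also has the following property, stated for a general function $\Pi$.
\begin{itemize}
\item[(U)] If $u$ is the payoff function of a cutoff response for belief $t$, and $u(s)\le\Pi(s)$ for all types $s<t$, then $u\le\Pi$ on $V$.
\end{itemize}

\begin{lemma}\label{safe}
Assume (I) or (D). The function $\pi$ is safe and continuous, satisfies $\pi\ge A$, and has property (U). There are deals $z_v$ for $v$, measurable in $v$, with $u_{z_v}(v)=\pi(v)$ and $u_{z_v}\le\pi$ on $V$.
\end{lemma}
\begin{proof}See Appendix \ref{p-safe}.\end{proof}

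\begin{lemma}\label{refine}
Let $\Pi$ be continuous with property (U), and measure gains against $\Pi$. At every proposal there is a degenerate belief allowed by the definition of robustness, together with a cutoff response for it under which no type gains. No round of the intuitive criterion fails at any proposal.
\end{lemma}
\begin{proof}See Appendix \ref{p-refine}.\end{proof}

These lemmas give our first main result.

\begin{proposition}\label{main}
Assume (I) or (D). There is a robust, perfectly collusive equilibrium in which type $v$ earns $\pi(v)$. It passes every round of the intuitive criterion. In environment (I), for any number of bidders, it is separating and the request of type $v$ equals $v$.
\end{proposition}
\begin{proof}See Appendix \ref{p-main}.\end{proof}

With two bidders and independent values, the outcome is that of LLR (see the end of Appendix \ref{p-all}).

\section{The expected payoff of the initiator}\label{payoff}

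LLR compare their equilibrium with the other separating equilibria of their game. This comparison extends to our setting. When the opponents are symmetric and regular, it extends to every other way of organizing the ring, so the knockout rule then costs the initiator nothing relative to any separating alternative.

By a \emph{general collusion game} we mean a game in which the initiator proposes a mechanism from an arbitrary set, no outside subsidy is available, and each opponent can force the truthful auction by refusing.

\begin{proposition}\label{best}
\begin{enumerate}
\item[(i)] Assume (I) or (D). In any separating equilibrium with cutoff responses on the path, type $v$ earns at most $\pi(v)$.
\item[(ii)] Assume (I), with a common distribution $F$ and density $f$ for the opponents, and let $w+F(w)/f(w)$ be nondecreasing. In any separating equilibrium of any general collusion game, type $v$ earns at most $\pi(v)$. Moreover, the equilibrium of Proposition \ref{main} can be chosen with a common bribe $b(v)$ and a common nondecreasing cutoff $c(v)$. For almost every $v$ with $\max\{v,\lw\}<c(v)<\bar w$,
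\begin{equation}\label{ode}
b=\int_v^{c}\Big(\frac{F(y)}{F(c)}\Big)^{n-2}dy,\qquad
c'=\Big(\frac{F(v)}{F(c)}\Big)^{n-2}\frac1{f(c)(c-v)+F(c)} .
\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}See Appendix \ref{p-best}.\end{proof}

Zeroth powers are read as one. For $n=2$ we get $c=b+v$, and \eqref{ode} is the differential equation of LLR.

\section{All refined equilibria with two bidders}\label{all}

In this section $n=2$ and values are independent, as in LLR. Call $\hat v\in V$ \emph{admissible} if $\hat v=\bar v$ or
\begin{equation}\label{adm}
\hat v-\pi(\hat v)\ \ge\ E[(\bar w-v)^+\mid v\ge\hat v].
\end{equation}
The left side is nondecreasing in $\hat v$ and the right side is nonincreasing, so the admissible types form an interval ending at $\bar v$. In the \emph{$\hat v$-outcome}, types below $\hat v$ have the allocation and transfers of Proposition \ref{main}. Types above $\hat v$ offer the bribe $\hat v-\pi(\hat v)$, and the opponent always takes it.

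\begin{proposition}\label{char}
Let $n=2$, let values be independent, and suppose that $\lv>0$ or $\lw=0$.
\begin{enumerate}
\item[(i)] For each admissible $\hat v$, the $\hat v$-outcome arises in a robust equilibrium that passes every round of the intuitive criterion.
\item[(ii)] Every equilibrium, pure or mixed, that passes two rounds of the intuitive criterion has almost surely the $\hat v$-outcome for some admissible $\hat v$. In particular, it is perfectly collusive, and every type $v$ earns at least $\pi(v)$.
\item[(iii)] If $w^2f(w)$ is nondecreasing on $[\lw,\bar w]$, one round suffices in (ii). The conclusion then holds for every robust equilibrium.
\end{enumerate}
\end{proposition}
\begin{proof}See Appendix \ref{p-all}.\end{proof}

The support condition holds whenever the two supports coincide. The condition in (iii) says that $w(1-F(w))$ is concave.

The idea is that a rejection hands money to the seller. A type who is sometimes rejected could keep his probability of winning, and earn slightly more, with an accepted proposal whose request is strictly below his value. He only has to convince the opponent that his value exceeds this request. The difficulty is that bribes can exceed values, so low types might send the same proposal in the hope that the bribe is refused and the request is paid. The first round removes the very high types, who are needed in the belief to justify such a response. The second round then removes the low types.

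\begin{example}
Let both values be uniform on $[0,1]$. Equation \eqref{ode} gives $v=2(c-1+e^{-c})$ for $v\le 2/e$, and \eqref{adm} reads $c(c-\hat v)\ge(1-\hat v)/2$ on this range. The robust outcomes are thus indexed by $\hat v\in[v_*,2/e]$, where $v_*\approx0.51$. The endpoint $2/e$ is the outcome of LLR, in which the highest types pay $1-2/e\approx0.264$. At $v_*$ they pay about $0.244$.
\end{example}

\section{Discussion}\label{discussion}

\subsection{Negative dependence}

If a weak initiator expects a strong opponent, he expects his bribe to be declined, and a large bribe no longer deters him from making a large request. The monotonicity in (D) therefore cannot simply be dropped.

\begin{proposition}\label{negative}
For $n=2$ there is a positive and continuous joint density on $[0,1]\times[0,4]$ for which no equilibrium is perfectly collusive.
\end{proposition}
\begin{proof}See Appendix \ref{p-counter}.\end{proof}

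\subsection{The boundary case $\lv=0<\lw$}

In the case left out of Proposition \ref{char}, a positive bribe may be rejected by every type of the opponent. Type zero loses nothing when this happens, so the refinements cannot remove him.

\begin{proposition}\label{boundary}
Let $n=2$, and let $v$ and $w$ be independent and uniform on $[0,1]$ and $[2,3]$. There is a robust equilibrium that passes every round of the intuitive criterion and in which the proposal is always rejected.
\end{proposition}
\begin{proof}See Appendix \ref{p-counter}.\end{proof}

\section{Conclusion}\label{conclusion}

Neither a large number of bidders nor affiliation between two bidders prevents an informed initiator from organizing perfect collusion. With two independent bidders, and apart from a boundary case, a standard refinement leaves no other possibility. We have not settled three questions: existence when there are more than two bidders \emph{and} values are dependent, a converse outside the model of LLR, and whether D1 alone forces perfect collusion without the concavity in Proposition \ref{char}(iii).

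\appendix
\section*{Appendix}

\section{Proof of Lemma \ref{replicate}}\label{p-replicate}

\emph{Environment (I).} For a deal $z=(b,v,x)$, the function $u_z$ is affine. Its slope is the initiator's winning probability $\Pr(w\le x\text{ or }w_{(1)}\le v)$. Let $z(x,v)$ denote the deal $(\beta(x,v),v,x)$.

\begin{fact}\label{lower}
Suppose $z(x,v)$ gives type $v$ a payoff of at least $y\ge0$ and a winning probability of at least $q$. Then some deal $z$ for $v$ has $u_z(v)=y$ and $u_z(s)\le y-q(v-s)$ for $s<v$. If the opponents are identical and the $x_i$ are equal, $z$ can be chosen with equal bribes and equal cutoffs.
\end{fact}

To see this, move $x$ along the segment to $(\bar w_2,\dots,\bar w_n)$, using the deals $z(x,v)$. Then hold $x$ fixed and move the bribes along the segment to $(M,\dots,M)$. Every point of this path is a deal for $v$, and the winning probability never falls. The payoff of type $v$ is continuous along the path and ends at $v-(n-1)M\le0$, so it equals $y$ somewhere. This proves the fact.

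Now take a cutoff response $(x,\theta)$ to $(b,r)$ for belief $t\le v$, and compare it with $z(x,v)$ for type $v$.

If the event $\{w\le x\}$ has positive probability, then $x_i>\lw_i$ for all $i$. Hence $b_i\ge\beta_i(x,a)\ge\beta_i(x,v)$, and $z(x,v)$ is at least as good on this event. Off this event, $z(x,v)$ gives him $\max\{v,w_{(2)}\}$. This is at least $(v-w_{(1)})^+$. It is also at least $\kappa(v,w)$ when $\theta>0$, since then $r\le t\le v$. So $z(x,v)$ gives him at least $u(v)$.

Let $q$ be his winning probability under the given response. He wins only if $w\le x$ or $w_{(1)}\le v$, so his winning probability under $z(x,v)$ is at least $q$. By \eqref{phi}, $u$ is convex with subgradient $q$ at $v$, so $u(v)-q(v-s)\le u(s)$. Fact \ref{lower} with $y=u(v)$ completes the proof.

\medskip\noindent
\emph{Environment (D).} Ignore null sets of $w$. Since $x$ fits $(b,a)$, $w\le x$ implies $w\le b+a$, and $x<w\le b+a$ is possible only if $b=0$. Also $a=r$ if $\theta>0$. Put $c=\max\{b+a,v\}$ and $g(w)=\phi(v,w)+(c-v)\mathbf 1_{\{w\le c\}}$. Then
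\[
g(w)=\begin{cases}\max\{a,v-b\}&\text{if }w\le x,\\
\theta v+(1-\theta)(v-w)&\text{if }x<w\le b+a,\\
\theta a+(1-\theta)(v-w)^+&\text{if }w>b+a.\end{cases}
\]
As $a\le v$, the function $g$ is nonincreasing with values in $[0,v]$.

Let $r'=E[g(w)\mid v]\in[0,v]$ and $b'=c-r'\ge0$. Let $x'$ be the point of $[\lw,\bar w]$ nearest to $c$. Then $x'$ fits $(b',r')$, and $z=(b',r',x')$ gives
\[
u_z(s)=r'-(c-s)F(c\mid s).
\]
In particular $u_z(v)=u(v)$. If $c\le M$ then $b'\le M$, and otherwise $b'=v-u(v)\le M$. So $z$ is a deal for $v$.

For $s<v$, condition (D) gives $r'\le E[g(w)\mid s]$. Therefore
\[
u_z(s)\le E\big[\phi(v,w)-(v-s)\mathbf 1_{\{w\le c\}}\mid s\big]\le E[\phi(s,w)\mid s]=u(s).
\]
The second inequality holds because $\phi(\cdot,w)$ is 1-Lipschitz, and $\phi(s,w)=\phi(v,w)$ for $w>c$. \qed

\section{Proof of Lemma \ref{safe}}\label{p-safe}

The function $A\ge0$ is the payoff function of a cutoff response: take $b=0$, $r>M$, $t=\lv$ and $x_i=\lw_i$. By Lemma \ref{replicate} it is safe. Hence $A\le\pi\le M$.

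Fix $v$, and take safe functions $\Psi_k$ with $\Psi_k(v)\to\pi(v)$. Their deals for $v$ have a limit point $z$. It satisfies $u_z(v)=\pi(v)$ and $u_z(s)\le\pi(s)$ for $s<v$. So $\pi$ is safe.

Let $u$ and $t$ be as in (U), with $\Pi=\pi$. We claim that $\max\{u,\pi\}$ is safe. Where $u(v)\le\pi(v)$, use the deal just found. Where $u(v)>\pi(v)$, we have $v\ge t$ and $u(v)\ge0$, so Lemma \ref{replicate} supplies a deal. The claim follows, and the definition of $\pi$ gives $u\le\pi$. This is (U).

Applying (U) with $t=v$ to the deal $z$ of the second paragraph gives $u_z\le\pi$ on all of $V$. Thus $\pi$ is the upper envelope of a family of functions $u_z$. This family is equicontinuous by compactness, so $\pi$ is continuous. Finally, consider the pairs $(v,z)$ with $z$ a deal for $v$, $u_z(v)=\pi(v)$ and $u_z\le\pi$. They form a compact set with a nonempty section at each $v$. The lexicographically smallest point of each section is a measurable selection. \qed

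\section{Proof of Lemma \ref{refine}}\label{p-refine}

We use the theorem of \citet{Browder}: if $X\subset\mathbb R^d$ is nonempty, compact and convex, $I$ is a compact interval, and $T:I\times X\to X$ is continuous, then $\{(\tau,x):T(\tau,x)=x\}$ has a connected subset that projects onto $I$.

Fix $(b,r)$. The pairs $(t,\theta)$ allowed in cutoff responses form an arc. Parametrize it continuously by $\tau\in[0,1]$, with $t(\tau)$ nondecreasing from $\lv$ to $\bar v$. Let $C$ be the compact set of $(\tau,x)$ such that $x$ fits $(b,\min\{r,t(\tau)\})$. Let $G$ be the relatively open subset of $C$ on which some type gains. Call $\tau$ \emph{good} if $(\tau,x)\in C\setminus G$ for some $x$. The good parameters form a closed set, which contains $0$ by (U).

If every $\tau$ is good, any degenerate belief allowed by robustness will do. Otherwise let $\tau^*$ be the infimum of the parameters that are not good. All of $[0,\tau^*]$ is good.

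Take $\tau_k\downarrow\tau^*$ that are not good. Browder's theorem, applied to \eqref{fix} on $[0,\tau_k]$, gives a connected subset of $C$ projecting onto $[0,\tau_k]$. Its points over $0$ lie outside $G$ by (U), and its points over $\tau_k$ lie in $G$. It therefore meets the compact set $\overline G\setminus G$. Letting $k\to\infty$, we find $(\tau,x)\in\overline G\setminus G$ with $\tau\le\tau^*$.

This point is a limit of points of $G$. At each of them, by (U), some type below the belief gains. Hence at $(\tau,x)$ some type $s\le t(\tau)$ has $u(s)\ge\Pi(s)$, while no type gains. So $s$ is not excluded. Moreover $s=t(\tau')$ for some $\tau'\le\tau$, and $\tau'$ is good. The belief $s$ has the required properties.

Now suppose that round $k$ fails at $(b,r)$. Take $t_j\in J_k$ converging to $t=\inf J_k$, and cutoff responses for the beliefs $t_j$, with payoff functions $u_j$. Along a subsequence they converge to a cutoff response for belief $t$, with payoff function $u$.

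Any type who gains under $u_j$ belongs to $J_k$, because $t_j\in J_0\cap\dots\cap J_k$. So $u\le\Pi$ below $t$, and (U) gives $u\le\Pi$ on $V$. On the other hand, some type gains under each $u_j$, and by (U) one can be found in $[t,t_j)$. Hence $u(t)=\Pi(t)$. Since $u$ comes from a response to belief $t$, induction shows that $t$ survives every round. Thus $t\in J_k$, and nobody gains under $u$. This contradicts the failure of round $k$. \qed

\section{Proof of Proposition \ref{main}}\label{p-main}

Let type $v$ make the proposal of the deal $z_v$ from Lemma \ref{safe}. In environment (I) the request reveals $v$, and the opponents use the cutoffs of $z_v$ with $\theta=1$. In environment (D) several types may make the same proposal $(b,r)$, but all of them are at least $r$. Whatever her posterior over these types, it is optimal for the opponent to take the bribe if $w\le b+r$ and the request otherwise. This yields the payoff function $u_{z_v}$.

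By Lemma \ref{safe}, type $v$ earns $\pi(v)$ and cannot gain from another proposal on the path. Off the path, use the beliefs and responses of Lemma \ref{refine} with $\Pi=\pi$. \qed

\section{Proof of Proposition \ref{best}}\label{p-best}

Let $\Psi$ be the initiator's payoff in the other equilibrium. It suffices to show that $\max\{\Psi,\pi\}$ is safe. For this we need, at each $v$ with $\Psi(v)\ge0$, a deal $z$ with $u_z(v)=\Psi(v)$ and $u_z\le\Psi$ below $v$. In part (i), Lemma \ref{replicate}, applied to the response to the proposal of type $v$, gives such a deal.

In part (ii), let $q$ be the winning probability of type $v$. Other types can imitate him, so $\Psi(s)\ge\Psi(v)-q(v-s)$. Choose $c\in[\lw,\bar w]$ with $F(c)^{n-1}=q$, and let $x=(c,\dots,c)$. The winning probability under $z(x,v)$ is at least $q$. By Fact \ref{lower}, it remains to show that $z(x,v)$ gives type $v$ at least $\Psi(v)$.

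If $c\le v$, this deal allocates the object efficiently, pays the seller nothing, and gives each opponent exactly her payoff from competition. No outcome that the opponents can veto gives type $v$ more.

Suppose $c>v$. We argue as in \citet{Myerson}. Let $U_i(w_i)$ and $Q_i(w_i)$ be the interim payoff and winning probability of opponent $i$ after the proposal of type $v$. The envelope formula gives $E[U_i]=U_i(\bar w)-E[Q_iF/f]$. Her veto gives $U_i(\bar w)\ge\int_v^{\bar w}F(y)^{n-2}dy$. Put $\psi(w)=w+F(w)/f(w)$. As there is no subsidy,
\begin{align*}
\Psi(v)&\le qv+\sum_iE[Q_i\psi]-\sum_iU_i(\bar w)\\
&\le vF(c)^{n-1}+\int_c^{\bar w}\psi\,d(F^{n-1})-(n-1)\int_v^{\bar w}F(y)^{n-2}dy=:H(c,v).
\end{align*}
The second line uses that $\psi$ is nonnegative and nondecreasing, and that the opponents win with total probability at most $1-q$. Under $z(x,v)$ the seller earns nothing, the highest opponent wins exactly when $w_{(1)}>c$, and type $\bar w$ gets her payoff from competition. So this deal attains $H(c,v)$, which proves the bound.

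Apply the same argument with $\Psi=\pi$. By Fact \ref{lower} and (U), the deals $z_v$ can be selected among those with equal bribes and cutoffs. Raising a cutoff to $\min\{v,\bar w\}$, if it is lower, does not change the outcome. Then $F(c(v))^{n-1}$ is a subgradient of the convex function $\pi$ at $v$, so $c$ is nondecreasing.

Where $\max\{v,\lw\}<c(v)<\bar w$, the bribe equals $\beta_i(x,v)$, which is the first formula in \eqref{ode}. There we also have $\pi(v)=H(c(v),v)$. At a point where $c$ is differentiable, $\pi'=F(c)^{n-1}$ then gives
\[
F(c)^{n-2}f(c)\,(\psi(c)-v)\,c'=F(v)^{n-2}.
\]
This is the second formula. \qed

\section{Proof of Proposition \ref{char}}\label{p-all}

The payoff function of any response is convex, nondecreasing and 1-Lipschitz, and its slope is the winning probability. An equilibrium payoff function is a supremum of such functions, so it is also convex, nondecreasing and 1-Lipschitz.

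\subsection*{Part (i)}

The case $\hat v=\bar v$ is Proposition \ref{main}. Otherwise put $B=\hat v-\pi(\hat v)$. Let the types below $\hat v$ behave as before, and let the others propose $(B,M+1)$. By \eqref{adm}, every type of the opponent is willing to take $B$. The payoff is $\Pi(v)=\max\{\pi(v),v-B\}$, and no type gains from a proposal on the path.

By Lemma \ref{refine}, it suffices to check (U). Let $u\le\Pi$ below $t$. If $t\le\hat v$, then $u\le\pi$ below $t$, so $u\le\pi\le\Pi$ on $V$. If $t>\hat v$, then $u\le\Pi$ up to $\hat v$, and $u-\Pi$ is nonincreasing beyond $\hat v$.

\subsection*{Parts (ii) and (iii)}

Fix an equilibrium that satisfies the hypothesis of (ii) or of (iii), with payoff function $\Pi$. Under a belief $\mu$ with mean $m$, rejection gives the opponent $U(w)=\int(w-s)^+d\mu(s)$. This function is convex, nondecreasing and 1-Lipschitz, with $U(0)=0$ and $U(w)\ge w-m$. Three consequences will be used. A rejecting type has $w\ge b$. A request is paid only if $r\le m$. If $b>0$ and $\mu$ is concentrated above $r$, nobody rejects.

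The proposal $(0,M+1)$ shows that $\Pi\ge A$. If $\lv>0$, the proposals $(\varepsilon,\lv-\varepsilon)$ show that $\Pi\ge\lv$. So $\Pi(\lv)\ge\lv$ in all cases, and the support condition gives
\begin{equation}\label{pos}
\Pi(s)>0\quad\text{for every type }s>0.
\end{equation}

The refinement enters only through the next fact. A line $L$ \emph{touches} $\Pi$ at a type $s$ if $L(s)=\Pi(s)$.

\begin{fact}\label{key}
Let $c\ge\lw$, and let $L$ be a line of slope $F(c)$ with
\begin{equation}\label{above}
\Pi(s)\ge L(s)+\int_{w>c}(s-w)^+dF(w)\quad\text{for all }s\in V.
\end{equation}
If $L$ touches $\Pi$ at a type $v\le c$, then it touches $\Pi$ at a type $s\le L(c)$.
\end{fact}

\begin{proof}
Put $\rho=L(c)\ge\Pi(v)\ge0$ and suppose the conclusion is false. Then $\rho<v$, so $v>0$, and $\rho>0$ by \eqref{pos}. Choose $\varepsilon_0\in(0,v-\rho)$ and $\gamma>0$ such that $\Pi-L\ge\gamma$ at all types $s\le\rho+\varepsilon_0$. Let $b_0=c-\rho-\varepsilon_0>0$, and choose $\delta>0$ with
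\[
c\,\big[F(c)-F\big(cb_0/(b_0+\delta)\big)\big]<\gamma/2 .
\]
Choose $0<\varepsilon<\min\{\varepsilon_0,\gamma/2\}$. If $c<\bar w$, require also that $\varepsilon$ be smaller than the positive number $\int_{w>c}\min\{(c+\delta-w)^+,\rho\}\,dF$.

Consider the proposal $r=\rho+\varepsilon$, $b=c-r\ge b_0$. Without rejection it gives the payoff function $L+\varepsilon$, under which type $v$ gains. As $v>r$, this is the response to belief $v$, so $v$ belongs to every $J_k$. We show that no type $s\le r$ belongs to $J_2$, or to $J_1$ in case (iii). Every remaining belief then leads to acceptance, and the equilibrium fails the test.

Take any response, and let $\sigma(w)$ be the probability that type $w$ rejects. Accepting types take the bribe below $c$ and the request above $c$. Hence
\begin{equation}\label{dev}
u(s)=L(s)+\varepsilon+\int_{w<c}\sigma(w)\,[b-\min\{s,w\}]\,dF+\int_{w>c}\sigma(w)\,[(s-w)^+-r]\,dF .
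\end{equation}
The first integral is nonpositive if $s\ge b$, since rejecting types have $w\ge b$. For $s\ge c$, \eqref{above} and \eqref{dev} therefore give
\[
u(s)-\Pi(s)\le\varepsilon-\int_{w>c}\min\{(s-w)^+,\rho\}\,dF .
\]
So $J_1\subset[\lv,c+\delta]$ if $c<\bar w$.

Now fix a type $s\le r$. Since $s<c$, the second integral in \eqref{dev} is nonpositive. If $s\ge b$, then $u(s)\le L(s)+\varepsilon<\Pi(s)$.

Next let $s<b$, and suppose the request is paid with probability zero. Then $u(s)$ equals $s-b$ times the probability that the bribe is taken. If $s>0$, this is less than $\Pi(s)$ by \eqref{pos}. If $s=0$, then $\lw=0$ and all types $w<b$ take the bribe, so $u(0)<0\le\Pi(0)$.

There remains the case in which $s<b$ and the request is paid with positive probability. Then $c<\bar w$ and $m\ge r$.

In case (ii), let the belief be on $J_1\subset[\lv,c+\delta]$. Then $U(c)\le c-m+\delta\le b+\delta$. By convexity, $U(w)\le(b+\delta)w/c$ for $w\le c$. So every rejecting type satisfies $w\ge cb/(b+\delta)\ge cb_0/(b_0+\delta)$. The first integral in \eqref{dev} is thus less than $\gamma/2$, and $u(s)<\Pi(s)$.

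In case (iii), let the belief be arbitrary. If $U(c)\le b$, then $U(w)<b$ for $w<c$, and the first integral vanishes. Otherwise there is $x\in(0,c)$ with $U(x)=b$, and a smallest $y\in(c,\bar w]$ with $U(y)=y-r$. No type below $x$ rejects, and all types in $(c,y)$ do. Convexity gives $U(x)/x\le U(y)/y$. Since $b+r=c$, this can be written as
\[
b\Big(\frac1x-\frac1c\Big)\le r\Big(\frac1c-\frac1y\Big).
\]
With $f=0$ below $\lw$, the function $w^2f(w)$ is nondecreasing on $(0,\bar w]$. Consequently
\[
b[F(c)-F(x)]\le bc^2f(c)\Big(\frac1x-\frac1c\Big)\le rc^2f(c)\Big(\frac1c-\frac1y\Big)\le r[F(y)-F(c)].
\]
In either event the two integrals in \eqref{dev} have a nonpositive sum, and again $u(s)<\Pi(s)$.
\end{proof}

Let $v_0$ be the largest type with $\Pi(v_0)\ge v_0$. Since $\Pi(v)-v$ is nonincreasing, $\Pi(v)\ge v$ holds exactly for $v\le v_0$.

\begin{fact}\label{mono}
The function $\Pi-A$ is nondecreasing on $[v_0,\bar v]$.
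\end{fact}

\begin{proof}
Otherwise, for some $s_0\ge v_0$, the smallest minimizer $v$ of $\Pi-A$ on $[s_0,\bar v]$ exceeds $s_0$. We have $v>\lw$, because $A=0$ up to $\lw$ and $\Pi$ is nondecreasing. Let $c=v$ and $L(s)=\Pi(v)+F(v)(s-v)$. The identity
\begin{equation}\label{Aid}
A(s)-A(c)=F(c)(s-c)+\int_{w>c}(s-w)^+dF\qquad(s\ge c)
\end{equation}
gives \eqref{above} for $s\ge v$. For $s\in[s_0,v)$ we have $\Pi(s)>\Pi(v)+A(s)-A(v)\ge L(s)$. By convexity, $\Pi>L$ at every type below $v$. But Fact \ref{key} says that $L$ touches $\Pi$ at a type $s\le\Pi(v)<v$, a contradiction.
\end{proof}

Let $L_c$ be the highest line of slope $F(c)$ that lies weakly below $\Pi$ on $V$. Its value at $c$ is $\rho(c)=\min_{s\in V}[\Pi(s)+F(c)(c-s)]$, which is continuous in $c$.

\begin{fact}\label{touch}
Let $c\ge\max\{v_0,\lw\}$. Then $L_c$ touches $\Pi$ at some type $s\le\rho(c)$. If $c<\bar w$, every type at which it touches $\Pi$ is at most $\rho(c)$.
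\end{fact}

\begin{proof}
By Fact \ref{mono} and \eqref{Aid}, $L_c$ satisfies \eqref{above}, and $\Pi-L_c$ is nondecreasing beyond $c$. So $L_c$ touches $\Pi$ at a type no greater than $c$, and Fact \ref{key} gives the first claim. Let $c<\bar w$, and let $L_c$ touch $\Pi$ at $v$. For $c'>c$ the line $L_{c'}$ is strictly steeper, so it touches $\Pi$ only at types that are at least $v$. The first claim gives $\rho(c')\ge v$. Now let $c'\downarrow c$.
\end{proof}

\begin{fact}\label{kinds}
With probability one, the proposal is of one of two kinds.
\begin{itemize}
\item[(S)] The belief is concentrated on $v=r$, rejection has probability zero, and $F(b+r)<1$.
\item[(P)] The bribe is taken with probability one.
\end{itemize}
\end{fact}

\begin{proof}
Almost every proposal is optimal for all types in the support of its belief, and the highest such type $v$ is positive. Fix such a proposal. Its payoff function satisfies $u\le\Pi$ and $u(v)=\Pi(v)$. The opponent rejects exactly when $U(w)>\max\{b,w-r\}$. As in Lemma 1 of LLR, she therefore takes the bribe on a lower interval, rejects on a middle interval and takes the request on an upper interval. If the request is paid, then $r\le m\le v$, and $r=v$ forces the belief to be concentrated on $v$.

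Suppose $v\le v_0$. Type $v$ earns at least $v$ on average. He gets at most $v$ in every event, and less than $v$ after a rejection by any $w>0$. So rejection has probability zero, and a request that is paid with positive probability equals $v$. This gives (S) or (P).

Suppose $v>v_0$, so that $\Pi(v)<v$. Type $v$ wins against an interval $[\lw,c]$ of opponent types, up to a null set, and the tangent to $u$ at $v$ is $L_c$. For $s\in[v_0,v)$, Fact \ref{mono} gives $L_c(s)\le\Pi(s)\le\Pi(v)+A(s)-A(v)$. Letting $s\uparrow v$ shows that $F(c)\ge F(v)$.

Let $c<\bar w$. Then $c\ge v$, and Fact \ref{touch} gives
\[
\rho(c)=\Pi(v)+F(c)(c-v)\ge v .
\]
Hence $c>v$ and $F(c)>0$. The types just below $c$ would win the auction against $v$, so they take the bribe, and so do all lower types. In particular $b\ge U(c)\ge c-v$. If $p$ is the probability that the request is paid, then
\[
v\le\rho(c)=F(c)(c-b)+pr\le(F(c)+p)\,v .
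\]
Thus $p=1-F(c)>0$ and $r=v$. This is (S).

Let $c=\bar w$. Then the request is paid with probability zero, and $\rho(\bar w)=\Pi(v)+\bar w-v<\bar w$. Also $v_0<\bar w$, since otherwise Fact \ref{mono} and \eqref{Aid} would give $\Pi(v)\ge v$. By Fact \ref{touch}, $L_{\bar w}$ touches $\Pi$ at some $s<\bar w$. So
\[
0\ge u(s)-L_{\bar w}(s)=\int_{\{w\text{ rejects}\}}(w-s)^+dF .
\]
The rejecting types form an upper interval, which must therefore be null. This is (P).
\end{proof}

Let $\hat v$ be the smallest type such that $\Pi(v)-v$ is constant on $[\hat v,\bar v]$. A proposal of kind (S) gives a supporting line of $\Pi$ with slope below one, and a proposal of kind (P) gives one with slope one. So almost all types below $\hat v$ use (S). Almost all types above $\hat v$ use (P), with the bribe $\hat v-\Pi(\hat v)$. In both cases $\Pi(v)\le v$, whence $\Pi(\lv)=\lv$. For almost every $v<\hat v$ there is $c\ge v$ with
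\begin{equation}\label{implicit}
\Pi(v)=v-F(c)(c-v),\qquad\Pi'(v)=F(c).
\end{equation}

By Proposition \ref{main}, $\pi$ also satisfies \eqref{implicit} almost everywhere, with $c=b(v)+v$. As it is an equilibrium payoff, $\pi(\lv)=\lv$. Since $F(c)(c-v)$ is nondecreasing in $c\ge v$, whichever of $\Pi$ and $\pi$ is strictly lower at $v$ has the weakly larger slope there. So the Lipschitz function $(\Pi-\pi)^2$ is nonincreasing on $[\lv,\hat v]$, and $\Pi=\pi$ on this interval.

The slope $F(c)$ determines the allocation. It also determines the bribe $c-v$ whenever the bribe is paid with positive probability. The equilibrium thus has the $\hat v$-outcome. If $\hat v<\bar v$, each proposal of kind (P) satisfies $\hat v-\pi(\hat v)\ge U(\bar w)$, and averaging over these proposals gives \eqref{adm}. Finally, $\Pi\ge\pi$ because $\pi$ is 1-Lipschitz. \qed

\medskip
By Fact 1 of LLR, their equilibrium payoff also satisfies \eqref{implicit} and equals $\lv$ at $\lv$. The comparison above does not use the support condition, so their payoff is $\pi$.

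\section{Proofs of Propositions \ref{negative} and \ref{boundary}}\label{p-counter}

\subsection*{Proof of Proposition \ref{negative}}

Consider the equal mixture of the uniform distributions on $[0,0.01]\times[3,4]$ and on $[0.99,1]\times[0,1]$. Take positive continuous densities on $[0,1]\times[0,4]$ that converge to it in total variation, and suppose that each admits a perfectly collusive equilibrium. The opponent pays a request only if it is at most her posterior mean of $v$. In particular, paid requests are at most one.

For each density we can pick a type $v\ge0.99$ with two properties. His conditional distribution of $w$ is within $o(1)$ of the uniform distribution on $[0,1]$, and he has an optimal proposal $(b,r)$ that almost every $w$ accepts. He earns at least $A(v)\ge0.49-o(1)$.

Let $c=b+r$. If $c\ge3$, the types just below $3$ take the bribe, so $b\ge2$ and his payoff is eventually negative. Hence $c<3$, and his payoff is
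\[
r+F(c\mid v)(v-c)\le r+\tfrac14+o(1).
\]
It follows that $r\ge0.24-o(1)$. A type $s$ who copies this proposal earns at least $r-3F(3\mid s)$. Therefore
\[
E[\Pi(v)\mathbf 1_{\{v\le0.01\}}]\ge0.12-o(1).
\]

On the other hand, the initiator's realized payoff is at most $v$ plus the request paid to him. The events $\{v\le0.01\}$ and $\{w\ge3\}$ differ by probability $o(1)$. By iterated expectations, the requests paid on $\{w\ge3\}$ have expectation at most $E[v\mathbf 1_{\{w\ge3\}}]\le0.005+o(1)$. So $E[\Pi(v)\mathbf 1_{\{v\le0.01\}}]\le0.01+o(1)$, a contradiction. \qed

\subsection*{Proof of Proposition \ref{boundary}}

Let every type propose $(0,5)$. The opponent strictly prefers to reject, and $\Pi\equiv0$. Consider any other proposal $(b,r)$.

If $b\le2$ and $r>0$, let her believe that $v=0$. Rejection by all her types is a response, and it gives every type of the initiator zero. Hence nobody gains, and type $0$ is neither excluded nor removed in any round.

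In the remaining cases no type gains under any response, so any allowed belief will do. The initiator never wins the auction, and a bribe is taken only if $b\ge\lw-\bar v=1$. A gain therefore requires that a positive request be paid. This settles the case $r=0$. If $b>2$ and the request is paid, then $r$ is at most the posterior mean of $v$, so $r\le1$ and rejection gives the opponent at most $w-r$. All types $w<b+r$ then take the bribe, and $F(b+r)\ge r$. The initiator's payoff is at most $r-F(b+r)\le0$. \qed

\begin{thebibliography}{99}
\bibitem[Balzer(2019)]{Balzer} Balzer, B. (2019). Collusion in auctions: an informed principal perspective. Working paper.
\bibitem[Browder(1960)]{Browder} Browder, F. E. (1960). On continuity of fixed points under deformations of continuous mappings. \emph{Summa Brasiliensis Mathematicae} 4, 183--191.
\bibitem[Cai et al.(2007)]{CRY} Cai, H., J. Riley and L. Ye (2007). Reserve price signaling. \emph{Journal of Economic Theory} 135, 253--268.
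\bibitem[Cho and Kreps(1987)]{CK} Cho, I.-K. and D. M. Kreps (1987). Signaling games and stable equilibria. \emph{Quarterly Journal of Economics} 102, 179--221.
\bibitem[Cho and Sobel(1990)]{CS} Cho, I.-K. and J. Sobel (1990). Strategic stability and uniqueness in signaling games. \emph{Journal of Economic Theory} 50, 381--413.
\bibitem[Es\H{o} and Schummer(2004)]{ES} Es\H{o}, P. and J. Schummer (2004). Bribing and signaling in second price auctions. \emph{Games and Economic Behavior} 47, 299--324.
\bibitem[Fudenberg and Tirole(1991)]{FT} Fudenberg, D. and J. Tirole (1991). \emph{Game Theory}. MIT Press.
\bibitem[Graham and Marshall(1987)]{GM} Graham, D. A. and R. C. Marshall (1987). Collusive bidder behavior at single-object second-price and English auctions. \emph{Journal of Political Economy} 95, 1217--1239.
\bibitem[Lu et al.(2021a)]{LLR} Lu, J., Z. Lu and C. Riis (2021a). Perfect bidder collusion through bribe and request. \emph{Games and Economic Behavior} 129, 1--14. arXiv:1912.03607.
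\bibitem[Lu et al.(2021b)]{LLRb} Lu, J., Z. Lu and C. Riis (2021b). Peace through side payments. arXiv:2107.11575.
\bibitem[Mailath and Zemsky(1991)]{MZ} Mailath, G. J. and P. Zemsky (1991). Collusion in second price auctions with heterogeneous bidders. \emph{Games and Economic Behavior} 3, 467--486.
\bibitem[Maskin and Tirole(1992)]{MT} Maskin, E. and J. Tirole (1992). The principal-agent relationship with an informed principal, II: common values. \emph{Econometrica} 60, 1--42.
\bibitem[McAfee and McMillan(1992)]{MM} McAfee, R. P. and J. McMillan (1992). Bidding rings. \emph{American Economic Review} 82, 579--599.
\bibitem[Myerson(1981)]{Myerson} Myerson, R. B. (1981). Optimal auction design. \emph{Mathematics of Operations Research} 6, 58--73.
\bibitem[Rachmilevitch(2013)]{R13} Rachmilevitch, S. (2013). Bribing in first-price auctions. \emph{Games and Economic Behavior} 77, 214--228.
\bibitem[Rachmilevitch(2015)]{R15} Rachmilevitch, S. (2015). Bribing in second-price auctions. \emph{Games and Economic Behavior} 92, 191--205.
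\bibitem[Riley(1979)]{Riley} Riley, J. G. (1979). Informational equilibrium. \emph{Econometrica} 47, 331--359.
\bibitem[Troyan(2017)]{Troyan} Troyan, P. (2017). Collusion and signaling in auctions with interdependent values. \emph{Journal of Economic Theory} 170, 319--345.
\end{thebibliography}

\end{document}
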